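\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{question}[theorem]{Question}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{}[theorem]

\newcommand{\cP}{\mathcal{P}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\hG}{\widehat{G}}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\up}{up}

\title{Kernels for packing shortest cycles and odd cycles in planar graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bentert et al.\ (\textit{Packing short cycles}, SODA 2025) asked whether the problem of finding $k$ vertex-disjoint shortest cycles in an edge-weighted planar graph has a polynomial kernel. We show that it has a kernel with $O(k^2)$ vertices, and hence a subexponential parameterised algorithm. We also give a polynomial kernel for finding $k$ vertex-disjoint odd cycles in a planar graph.
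\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a simple graph with positive integer edge weights. A \emph{shortest cycle} of $G$ is a cycle of minimum weight, and a \emph{packing} is a set of pairwise vertex-disjoint cycles. Given $G$ and an integer $k$, the problem \textsc{Shortest Cycle Packing} asks whether $G$ has a packing of $k$ shortest cycles. It includes triangle packing, and is NP-complete even when $G$ is planar. A \emph{polynomial kernel} is a polynomial-time algorithm that turns each instance into an equivalent instance of the same problem, of size bounded by a polynomial in $k$. Bentert, Fomin, Golovach, Korhonen, Lochet, Panolan, Ramanujan, Saurabh and Simonov left the following question open.

\begin{question}[\cite{BFG}]\label{q:main}
Does \textsc{Shortest Cycle Packing} have a polynomial kernel on planar graphs?
\end{question}

Some restriction on $G$ is needed, as the problem is W[1]-hard on unweighted subcubic graphs~\cite{AFG}.

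For planar graphs, Bentert et al.\ gave an algorithm with running time $k^{O(k)}n^{O(1)}$. They also found a kernel with $O(k^2)$ vertices for the variant in which the cycles need only be edge-disjoint, and Agrawal et al.~\cite{AFG} recently solved that variant in time $2^{O(k)}n^{O(1)}$. Both results on the variant use that, by the four colour theorem, any $4k$ facial cycles include $k$ edge-disjoint ones. This has no analogue for vertex-disjoint cycles, since arbitrarily many faces can share a vertex.

In this paper, we answer Question~\ref{q:main} in the affirmative, with the same bound as in the edge-disjoint case.

\begin{theorem}\label{thm:shortest}
On planar graphs, \textsc{Shortest Cycle Packing} has a kernel with $O(k^2)$ vertices, whose edge weights have $O(k^6)$ bits each.
\end{theorem}

Combined with a theorem of Marx and Pilipczuk~\cite{MP}, this improves the running time obtained in~\cite{BFG}.

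\begin{corollary}\label{cor:time}
On planar graphs, \textsc{Shortest Cycle Packing} can be solved in time $2^{O(\sqrt{k}\log k)}+N^{O(1)}$, where $N$ is the size of the input.
\end{corollary}

The same approach applies to \textsc{Odd Cycle Packing}, which asks whether an unweighted graph has a packing of $k$ cycles of odd length. This problem is fixed-parameter tractable~\cite{KR}, and it is NP-complete on planar graphs (see~\cite{Hardy,KR}). Its covering counterpart has a deterministic polynomial kernel on planar graphs~\cite{JPL}, but we are not aware of an earlier polynomial kernel for the packing problem.

\begin{theorem}\label{thm:odd}
On planar graphs, \textsc{Odd Cycle Packing} has a polynomial kernel.
\end{theorem}

Both kernels are deterministic, and both proofs have two steps. We find a small set of faces from which the innermost cycles of a solution can be chosen, and we show that the other cycles can be drawn tightly around the innermost ones. For shortest cycles, the second step adapts the marking of lowest cycles in the edge-disjoint kernel of~\cite{BFG}. For odd cycles, it uses the vertex--face incidence graph, as does the work of Fiorini, Hardy, Reed and Vetta~\cite{FHRV}. The main new ingredient is the first step (Lemmas~\ref{lem:cells} and~\ref{lem:balls}). It borrows from region decompositions~\cite{AFN}, from the use of co-matchings in~\cite{FPST}, and from the removal of irrelevant vertices by distance profiles in~\cite{PS}.

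\section{Preliminaries and notation}

\subsection{Plane graphs}

Throughout, $G$ is a simple graph that is embedded in the sphere and contains a cycle, and $\Phi$ is its set of faces. We assume that $k\ge2$, as the other instances are easy to decide.

For $A\subseteq\Phi$, we write $\bar A=\Phi\setminus A$. We let $V(A)$ be the set of vertices incident with a face in $A$, and $A^+$ the set of faces incident with a vertex in $V(A)$. For a single face we write $V(\phi)$ instead of $V(\{\phi\})$. The \emph{boundary} $\partial A$ consists of the edges that separate a face in $A$ from a face in $\bar A$. Its vertex set is $V(A)\cap V(\bar A)$.

If $\emptyset\ne A\ne\Phi$, then $\partial A$ is a non-empty union of edge-disjoint cycles, and $A^+\neq A$. Each cycle is the boundary of exactly two sets of faces, its \emph{sides}. They are complementary, and each is connected in the dual graph.

Let $\hG$ be the graph on $V(G)\cup\Phi$ in which each face is adjacent to its incident vertices, and two distinct faces are adjacent if they share an edge. This graph is planar. We refer to the vertices of auxiliary graphs such as $\hG$ as \emph{nodes}.

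A simple planar graph on $n$ nodes has at most $3n$ edges, and at most $2n$ if it is bipartite. Hence, if $p$ nodes of a planar graph each have at least three neighbours in a set of $q$ other nodes, then $3p\le 2(p+q)$, so
\begin{equation}\label{eq:euler}
p\le 2q.
\end{equation}

\subsection{Compatible sets}

Two sets $A,B\subseteq\Phi$ are \emph{compatible} if $V(A')\cap V(B')=\emptyset$ for some $A'\in\{A,\bar A\}$ and $B'\in\{B,\bar B\}$. Compatible sets have vertex-disjoint boundaries, and sides of vertex-disjoint cycles are compatible. If $A\cup B\ne\Phi$, then $A$ and $B$ are compatible if and only if
\begin{equation}\label{eq:three}
A^+\subseteq B,\qquad B^+\subseteq A,\qquad\text{or}\qquad V(A)\cap V(B)=\emptyset.
\end{equation}
The last condition is equivalent to $A^+\cap B=\emptyset$. No non-empty proper subset of $\Phi$ is compatible with itself or with its complement.

\begin{lemma}\label{lem:shrink}
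Let $\cP$ be a family of pairwise compatible non-empty sets of faces whose union is not $\Phi$, and let $A\in\cP$. Then $B^+\subseteq A$ for every member $B\subsetneq A$. If a set $A'\subseteq A$ is compatible with every member $B\subsetneq A$, then it is compatible with every member other than $A$.
\end{lemma}

\begin{proof}
The first statement is immediate from~\eqref{eq:three}. A member $B\not\subseteq A$ satisfies $A^+\subseteq B$ or $V(A)\cap V(B)=\emptyset$, and both conditions pass from $A$ to its subsets.
\end{proof}

\subsection{Hitting faces}

The next lemma is standard; Schlomberg, Thiele and Vygen~\cite{STV} prove a sharper version for laminar families of cycles.

\begin{lemma}\label{lem:hit}
Given $T\subseteq\Phi$, one can find in polynomial time either $k$ faces in $T$ with pairwise disjoint vertex sets, or a set of at most $12k$ vertices that meets $V(\phi)$ for all $\phi\in T$.
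\end{lemma}

\begin{proof}
Call a vertex \emph{heavy} if it is incident with at least three faces in $T$. Call two faces in $T$ \emph{partners} if some vertex is incident with both and with no other face in $T$. By~\eqref{eq:euler} there are at most $2|T|$ heavy vertices, so they have at most $6|T|$ incidences with $T$. The partner relation defines a planar graph on $T$. Hence, if $T\neq\emptyset$, some $\phi\in T$ has at most $12$ heavy vertices and partners in total.

Select the heavy vertices of $\phi$ and one vertex shared with each partner. If this selects nothing, select any vertex of $\phi$. The selected vertices meet every face in $T$ that has a vertex in $V(\phi)$. Record $\phi$, remove the faces that are met from $T$, and repeat. The recorded faces have pairwise disjoint vertex sets, and the lemma follows.
\end{proof}

\section{Shortest cycles}

This section contains the proofs of Theorem~\ref{thm:shortest} and Corollary~\ref{cor:time}. We write $w$ for the weight function, and $g$ for the weight of a shortest cycle.

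\subsection{Discs and cells}

Call a set of faces \emph{short} if it is a side of a shortest cycle. Every non-empty proper subset $A$ of $\Phi$ has $w(\partial A)\ge g$, with equality exactly when $A$ is short. The short sets are therefore the shores of the minimum cuts of the dual graph. We use the following consequence of the cactus representation of minimum cuts; the arrangement is read off from an Euler tour of the cactus.

\begin{theorem}[\cite{DKL,Fleischer}]\label{thm:cactus}
A connected graph on $n$ nodes with positive edge weights has at most $\binom n2$ minimum cuts. Its nodes can be arranged on a circle so that each shore of each minimum cut is an arc. The cuts and the arrangement can be found in polynomial time.
\end{theorem}

In particular, we can list the shortest cycles. We delete the vertices and edges that lie on none of them, and assume from now on that there are no such vertices or edges.

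\begin{lemma}\label{lem:uncross}
Let $A$ and $B$ be short sets with $A\cap B\ne\emptyset$ and $A\cup B\ne\Phi$. Then $A\cap B$ and $A\cup B$ are short. If neither of $A$ and $B$ contains the other, then $A\setminus B$ and $B\setminus A$ are short as well, and no edge separates a face in $A\cap B$ from a face outside $A\cup B$.
\end{lemma}

\begin{proof}
Let $F$ be the set of edges that separate a face in $A\setminus B$ from a face in $B\setminus A$. Then
\[
2g=w(\partial A)+w(\partial B)=w(\partial(A\cap B))+w(\partial(A\cup B))+2w(F).
\]
So $A\cap B$ and $A\cup B$ are short, and $F=\emptyset$. For the second statement, apply this conclusion to the pairs $A,\bar B$ and $\bar A,B$.
\end{proof}

Fix a face $\phi_\infty$. A \emph{disc} is a short set that does not contain $\phi_\infty$. By Lemma~\ref{lem:uncross}, the intersection and the union of two intersecting discs are discs. Thus, a non-empty set $U$ of faces that lies in some disc lies in a unique minimal one, which we denote by $\cl(U)$.

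A \emph{cell} is a face $\phi$ such that $\{\phi\}$ is a disc. Every disc contains a cell. Indeed, if a disc $A$ has more than one face, then some edge separates two of its faces. This edge lies on the boundary of a disc $B$, and $A\cap B$ is a smaller disc. If $\phi$ is a cell, then $V(\phi)$ is the vertex set of the cycle that bounds it.

A set of cycles \emph{blocks} a cell $\phi$ if one of the cycles has a vertex in $V(\phi)$.

\subsection{Representative cells}

We first consider cells that share a vertex, and sets of at most two cycles.

\begin{lemma}\label{lem:local}
Let $R_0$ be a set of cells that are incident with a vertex $x$. One can find in polynomial time a set $R\subseteq R_0$ with $|R|\le 221$ such that any set of at most two shortest cycles that blocks every cell in $R$ blocks every cell in $R_0$.
\end{lemma}

\begin{proof}
Start with $R=R_0$, and delete cells one at a time for as long as the blocking property can be maintained. At the end, every $\phi\in R$ has a \emph{witness}: a set of at most two shortest cycles that blocks every cell in $R\setminus\{\phi\}$ but does not block $\phi$. Assume that $|R|\ge222$.

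\begin{claim}\label{cl:five}
Every vertex $u\ne x$ is incident with at most five cells in $R$.
\end{claim}
\begin{proof}[Proof of claim]
Let $u$ be incident with $m\ge 6$ cells in $R$, and draw a curve from $x$ to $u$ through each of them. The curves divide the sphere into $m$ regions. A cycle that avoids $x$ and $u$ lies in one region, so it blocks at most two of the $m$ cells. The cycles in the witness of one of these cells avoid $x$ and $u$, and hence block at most four of the others. This is a contradiction.
\end{proof}

Call a short set $A$ \emph{remote} if $x\notin V(A)$, and write $N(A)=R\cap A^+$. A shortest cycle that avoids $x$ has one remote side $A$, and the cells in $R$ that it blocks are those in $N(A)$.

\begin{claim}\label{cl:disjoint}
If $A$ and $B$ are remote and $A\cap B=\emptyset$, then $|N(A)\cap N(B)|\le18$.
\end{claim}
\begin{proof}[Proof of claim]
For each $\phi\in N(A)\cap N(B)$, choose $a_\phi\in V(\phi)\cap V(A)$ and $b_\phi\in V(\phi)\cap V(B)$. By Claim~\ref{cl:five}, each set $\{a_\phi,b_\phi\}$ meets at most eight of the others. If there are at least $19$ such cells, then three of these sets are pairwise disjoint. The three corresponding sets $\{\phi,a_\phi,b_\phi\}$, together with $\{x\}$, $A$ and $B$, are the branch sets of a $K_{3,3}$-minor of $\hG$. But $\hG$ is planar.
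\end{proof}

\begin{claim}\label{cl:incomparable}
If $A$ and $B$ are remote and neither contains the other, then $|N(A)\cap N(B)|\le36$.
\end{claim}
\begin{proof}[Proof of claim]
By Claim~\ref{cl:disjoint}, we may assume that $A\cap B\ne\emptyset$. The faces at $x$ lie outside $A\cup B$, so Lemma~\ref{lem:uncross} applies, and $A\setminus B$ and $B\setminus A$ are remote. Let $\phi\in N(A)\cap N(B)$ and $v\in V(\phi)\cap V(A)$. Since $\phi\notin A\cup B$, some edge at $v$ lies in $\partial(A\cup B)$. By Lemma~\ref{lem:uncross}, this edge is incident with a face in $A\setminus B$ or in $B\setminus A$. Hence $\phi$ belongs to $N(A\setminus B)\cap N(B)$ or to $N(B\setminus A)\cap N(A)$. Now apply Claim~\ref{cl:disjoint} twice.
\end{proof}

For each $\phi\in R$, the witness provides remote sets $A_\phi$ and $B_\phi$, possibly equal, with $N(A_\phi)\cup N(B_\phi)=R\setminus\{\phi\}$. We name them so that $|N(A_\phi)|\ge111$. Let $A$ be an inclusion-minimal remote set with $|N(A)|\ge111$, and put $S=N(A)$.

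Let $\phi\in S$. The set $A_\phi$ does not contain $A$, because $\phi\notin N(A_\phi)$, and it is not properly contained in $A$, by minimality. So $|N(A_\phi)\cap S|\le36$ by Claim~\ref{cl:incomparable}, and $N(B_\phi)$ omits at most $37$ cells of $S$.

Consequently, $|N(B_\phi)\cap N(B_\psi)|\ge111-74=37$ for all $\phi,\psi\in S$. By Claim~\ref{cl:incomparable}, the sets $B_\phi$ with $\phi\in S$ form a chain. Let $B_\phi$ be the smallest, and choose $\psi\in N(B_\phi)\cap S$. Then $\psi\in N(B_\phi)\subseteq N(B_\psi)$, which contradicts the choice of $B_\psi$.
\end{proof}

To pass to arbitrary packings, we divide most of the cells into a few classes, each of which is met by at most two cycles of a relevant packing.

\begin{lemma}\label{lem:cells}
Let $X$ be a set of vertices that meets $V(\phi)$ for every cell $\phi$. One can find in polynomial time a set $M$ of $O(|X|)$ cells such that any packing of shortest cycles that blocks every cell in $M$ blocks every cell.
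\end{lemma}

\begin{proof}
Let $\Phi'$ be the union of all discs.

\begin{claim}\label{cl:territory}
One can compute a map $\rho\colon\Phi'\to X$ such that
\begin{enumerate}
\item[(a)] $\rho(\phi)\in V(A)$ whenever $A$ is a disc and $\phi\in A$; and
\item[(b)] for each $x\in X$, the set $\{x\}\cup\rho^{-1}(x)$ is connected in $\hG$.
\end{enumerate}
\end{claim}
\begin{proof}[Proof of claim]
Process the discs in order of non-decreasing cardinality. For a cell $\phi$, choose $\rho(\phi)\in X\cap V(\phi)$. A larger disc $A$ contains a cell and is connected in the dual graph. So, while $A$ has unassigned faces, we can pick an unassigned $\phi\in A$ that shares an edge with an assigned $\psi\in A$, and set $\rho(\phi)=\rho(\psi)$. This maintains~(b).

For~(a), it suffices to check that $\rho(\phi)\in V(\cl(\{\phi\}))$. This is clear for cells. In the step above, $A$ is the first disc that contains $\phi$, so $A=\cl(\{\phi\})$. By induction, $\rho(\psi)\in V(\cl(\{\psi\}))\subseteq V(A)$.
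\end{proof}

We call $\{x\}\cup\rho^{-1}(x)$ the \emph{territory} of $x$. For a vertex $v\notin X$, let $S(v)$ be the set of values of $\rho$ on the faces in $\Phi'$ that are incident with $v$. Put
\[
Y=X\cup\{v\in V(G)\setminus X:|S(v)|\ge3\}.
\]
Contracting the territories and applying~\eqref{eq:euler} gives $|Y|\le3|X|$. For a cell $\phi$, define a subset of $Y$ by
\[
K(\phi)=\Big((V(\phi)\cap Y)\cup\bigcup_{v\in V(\phi)\setminus Y}S(v)\Big)\setminus\{\rho(\phi)\}.
\]
For $x\in X$, let $K_x$ be the union of the sets $K(\phi)$ over all cells $\phi$ with $\rho(\phi)=x$.

\begin{claim}\label{cl:count}
We have $\sum_{x\in X}|K_x|\le18|X|$. For each $x\in X$, at most $2(|K_x|+1)$ cells $\phi$ satisfy $\rho(\phi)=x$ and $|K(\phi)|\ge2$.
\end{claim}
\begin{proof}[Proof of claim]
In $\hG$, contract the territory of each $x\in X$ onto $x$. Then contract each vertex $v\notin Y$ with $|S(v)|=2$ onto a member of $S(v)$. In the resulting planar graph, each $x\in X$ is adjacent to all members of $K_x$. The degree sum of the underlying simple graph on $Y$ is at most $6|Y|\le 18|X|$.

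For the second statement, fix $x$ and contract only the other territories. Then contract each vertex $v\notin Y$ with $S(v)=\{x,y\}$, where $y\ne x$, onto $y$. Each cell in question is now adjacent to at least three nodes of $K_x\cup\{x\}$, so~\eqref{eq:euler} applies.
\end{proof}

Put all cells with $|K(\phi)|\ge2$ in $M$. Divide the other cells into classes according to the pair $(\rho(\phi),K(\phi))$. There are at most $|K_x|+1$ classes with $\rho(\phi)=x$, and their cells are incident with $x$ by Claim~\ref{cl:territory}(a). For each class, add the subset given by Lemma~\ref{lem:local} to $M$. By Claim~\ref{cl:count},
\[
|M|\le\sum_{x\in X}223(|K_x|+1)=O(|X|).
\]

Let $\cP$ be a packing of shortest cycles that does not block some cell $\phi\notin M$. Let $R_0$ be the class of $\phi$, and put $x=\rho(\phi)$. No cycle of $\cP$ contains $x$.

\begin{claim}\label{cl:two}
At most two cycles of $\cP$ block a cell in $R_0$.
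\end{claim}
\begin{proof}[Proof of claim]
For each such cycle $C$, let $A_C$ be its side with $x\notin V(A_C)$. Let $C$ and $C'$ be two of these cycles. The set $A_C^+$ contains a cell in $R_0$ and $A_{C'}$ does not, so $A_C^+\not\subseteq A_{C'}$. By symmetry and~\eqref{eq:three}, the sets $V(A_C)$ are pairwise disjoint. In particular, at most one of the sets $A_C$ contains $\phi_\infty$.

Any other set $A_C$ is a disc. Let $v$ be a vertex of $C$ that is incident with a cell $\psi\in R_0$. If $v\in Y$, then $v\in K(\psi)\cap V(A_C)$. Otherwise, take a face $\chi\in A_C$ at $v$. By Claim~\ref{cl:territory}(a), $\rho(\chi)\in V(A_C)$. So $\rho(\chi)\ne x$, and $\rho(\chi)\in K(\psi)$. In both cases $V(A_C)$ meets $K(\psi)=K(\phi)$. As $|K(\phi)|\le1$, this happens for at most one cycle~$C$.
\end{proof}

The cycles in Claim~\ref{cl:two} do not block $\phi$. By Lemma~\ref{lem:local}, some cell in $M\cap R_0$ is not blocked by them, and hence is not blocked by $\cP$.
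\end{proof}

\subsection{Proof of Theorem~\ref{thm:shortest}}

We begin by passing to a subgraph with few faces.

\begin{lemma}\label{lem:subgraph}
In polynomial time, one can find either a packing of $k$ shortest cycles in $G$, or a subgraph $H$ of $G$ with the following properties. The graph $H$ is a non-empty union of $O(k^2)$ shortest cycles of $G$, and if $G$ has a packing of $k$ shortest cycles, then $H$ contains one.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:hit} to the set of cells. If it does not yield a packing, then Lemma~\ref{lem:cells} provides a set $M$ of $O(k)$ cells. This set is non-empty, as the empty packing blocks no cell. Cutting the circle of Theorem~\ref{thm:cactus} at $\phi_\infty$, we can write $M=\{\phi_1,\dots,\phi_m\}$ so that every disc meets $M$ in a set of consecutive cells.

Let $\cD_0$ consist of the discs $\{\phi_i\}$ and of those discs $\cl(\{\phi_i,\phi_{i+1}\})$ that are defined. For a disc $D$, put $\up(D)=\cl(D^+)$ if this is defined, and let $\cD_{j+1}$ consist of the discs $\up(D)$ with $D\in\cD_j$. Each $\cD_j$ has at most $2m$ members, and each member contains a cell in $M$. Let $H$ be the union of the boundaries of the members of $\cD_0\cup\dots\cup\cD_{k-1}$.

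Assume that $G$ has a packing of $k$ shortest cycles, that is, a family $\cP$ of $k$ pairwise compatible discs. Choose $\cP$ so that $\sum_{A\in\cP}|A|$ is minimum and, subject to this, so that as many members as possible have the form $\{\phi_i\}$. By Lemma~\ref{lem:shrink} and minimality,
\begin{equation}\label{eq:tight}
\text{no disc $A'\subsetneq A\in\cP$ contains $B^+$ for all members $B\subsetneq A$.}
\end{equation}

\begin{claim}\label{cl:union}
If $A\in\cP$ properly contains exactly $h$ members of $\cP$, then $A$ is a union of discs from $\cD_0\cup\dots\cup\cD_h$.
\end{claim}
\begin{proof}[Proof of claim]
We use induction on $h$. If $h=0$, then $A$ consists of a single cell, by~\eqref{eq:tight}. The other $k-1$ cycles do not block this cell, so they do not block some cell in $M$. We could exchange $A$ for the latter cell, so the choice of $\cP$ gives $A\in\cD_0$.

Let $h\ge1$. By induction, the union of the members $B\subsetneq A$ is also the union of a non-empty family $\cD\subseteq\cD_0\cup\dots\cup\cD_{h-1}$. By Lemma~\ref{lem:shrink}, each $D\in\cD$ satisfies $D^+\subseteq A$, so $\up(D)$ is defined and contained in $A$. Let $A'$ be the union of the discs $\up(D)$ with $D\in\cD$ and of all members of $\cD_0$ that are contained in $A$.

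Each disc in this union contains a cell in $M\cap A$. These cells are consecutive, and any two successive ones lie in a member of $\cD_0$ that is contained in $A$. So the discs in the union can be ordered in such a way that each, after the first, intersects an earlier one. By Lemma~\ref{lem:uncross}, $A'$ is a disc. It is contained in $A$, and it contains $B^+$ for all members $B\subsetneq A$. By~\eqref{eq:tight}, $A'=A$.
\end{proof}

The boundary of a union is contained in the union of the boundaries. As $h\le k-1$ in Claim~\ref{cl:union}, all cycles of the packing lie in $H$.
\end{proof}

The last ingredient reduces the weights.

\begin{theorem}[\cite{FT}]\label{thm:FT}
Given $w\in\mathbb Q^r$ and a positive integer $N$, one can find in polynomial time $w'\in\mathbb Z^r$ with $\|w'\|_\infty\le2^{4r^3}N^{r(r+2)}$ such that $w\cdot b$ and $w'\cdot b$ have the same sign for all $b\in\mathbb Z^r$ with $\|b\|_1\le N-1$.
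\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:shortest}]
Apply Lemma~\ref{lem:subgraph}. If it finds a packing, return a trivial yes-instance. Otherwise, the shortest cycles of $H$ have weight $g$, and $(H,k)$ is equivalent to $(G,k)$. The boundary of each face of $H$ has weight at least $g$, while $w(H)=O(k^2g)$. Hence the number $f$ of faces of $H$ is $O(k^2)$.

While $H$ has a vertex of degree two with non-adjacent neighbours, suppress it and add the weights of its two edges. This preserves $f$, the weights of the cycles, and their disjointness. By Euler's formula, $\sum_v(\deg v-2)\le2f$. So there are at most $2f$ vertices of degree at least three, and their degrees sum to at most $6f$. Every other vertex is adjacent to one of these, or lies in a component that is a triangle. In the end, $H$ therefore has at most $11f$ vertices.

Apply Theorem~\ref{thm:FT} with $r=|E(H)|=O(k^2)$ and $N=r+1$. The new weights are positive and have $O(k^6)$ bits. They compare any two cycles in the same way as the old weights, so they define the same shortest cycles.
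\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:time}]
Marx and Pilipczuk~\cite[Theorem~1.1]{MP} showed that, given $d$ connected vertex sets in an $n$-vertex planar graph, one can decide in time $d^{O(\sqrt k)}n^{O(1)}$ whether $k$ of them are pairwise disjoint. Apply this to the shortest cycles of the kernel. By Theorem~\ref{thm:cactus}, there are $O(k^4)$ of them.
\end{proof}

\section{Odd cycles}

It remains to prove Theorem~\ref{thm:odd}. Here the role of the discs $\up(D)$ is played by balls around faces.

\subsection{Systems of odd sets}

Let $Q$ be the subgraph of $\hG$ formed by the edges between vertices and faces, and let $d$ denote distance in $Q$. For a face $t$ and an integer $j\ge0$, the \emph{ball} with centre $t$ and radius $j$ is
\[
B(t,j)=\{\phi\in\Phi:d(t,\phi)\le2j\}.
\]
Note that $B(t,j)^+=B(t,j+1)$.

A set $A$ of faces is \emph{odd} if $|\partial A|$ is odd. Let $T$ be the set of faces $t$ for which $\{t\}$ is odd. Then $A$ is odd if and only if $|A\cap T|$ is odd, and in that case $\partial A$ contains an odd cycle. A \emph{system} is a family of $k$ pairwise compatible odd sets. So $G$ has a packing of $k$ odd cycles if and only if it has a system. Complementing a member of a system gives another system.

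A face $t$ is a \emph{leaf} of a system if $\{t\}$ or its complement is a member. A system is \emph{optimal} if it has as many leaves as possible. Every optimal system has a leaf. To see this, complement members so that they all avoid a fixed face, and use Lemma~\ref{lem:shrink} to replace a minimal member $A$ by a single face in $A\cap T$.

\begin{lemma}\label{lem:oddtight}
Let $L$ be the set of leaves of an optimal system, and let $r\in L$. There is a system with leaf set $L$ that consists of $\{r\}$ and $k-1$ further sets $A$, each of which satisfies $r\notin A^+$ and is a union of balls with centres in $L\setminus\{r\}$ and radii at most $k-2$.
\end{lemma}

\begin{proof}
Among the systems with leaf set $L$ in which no member contains $r$, choose one of minimum total cardinality. One member is $\Phi\setminus\{r\}$. By Lemma~\ref{lem:shrink}, every other member $A$ satisfies $r\notin A^+$. In particular $|\bar A|\ge2$, so $A$ gives rise to a leaf exactly when $|A|=1$.

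Let $A$ be such a member with $|A|\ge2$. Let $U$ be the union of the sets $B^+$ over all members $B\subsetneq A$, so that $U\subseteq A$. If $U$ is not odd, then $A\setminus U$ contains a face $t\in T$. By Lemma~\ref{lem:shrink}, replacing $A$ by $\{t\}$ gives a system with more leaves, which is impossible. So $U$ is odd, and hence $|U|\ge2$. By Lemma~\ref{lem:shrink}, replacing $A$ by $U$ gives a system with leaf set $L$. Minimality now gives $A=U$.

By induction, a member other than $\Phi\setminus\{r\}$ that properly contains $h$ members is a union of balls with centres in $L\setminus\{r\}$ and radii at most $h\le k-2$. To finish, replace $\Phi\setminus\{r\}$ by $\{r\}$.
\end{proof}

\subsection{Representative faces}

The \emph{profile} of a face $\phi$ on a non-empty set $Z$ of nodes of $Q$ is the vector $(\min\{d(\phi,z),2k+1\})_{z\in Z}$. Since $Q$ is planar, the following is a special case of a theorem of Joret and Rambaud.

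\begin{theorem}[{\cite[Theorem~2]{JR}}]\label{thm:profiles}
The number of distinct profiles on $Z$ is $O(k^4|Z|)$.
\end{theorem}

A ball is \emph{admissible} if its centre is in $T$ and its radius is between $1$ and $k$.

\begin{lemma}\label{lem:balls}
Let $X$ be a set of at most $12k$ vertices that meets $V(t)$ for all $t\in T$. One can find in polynomial time a set $M\subseteq T$ with $|M|=O(k^{12})$ such that any family of fewer than $k$ admissible balls that covers $M$ also covers $T$.
\end{lemma}

\begin{proof}
Start with $M=T$. Call $r\in M$ \emph{redundant} if every family of fewer than $k$ admissible balls that covers $M\setminus\{r\}$ also covers $r$. Deleting a redundant face preserves the covering property. So it suffices to find one whenever $|M|>ck^{12}$, where $c$ is a sufficiently large constant. We will use the following consequence of the triangle inequality.

\begin{claim}\label{cl:profile}
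Let $r$ and $r'$ have the same profile on $Z$, and let $B(t,j)$ be an admissible ball that contains $r'$. If some shortest path from $t$ to $r'$ in $Q$ meets $Z$, then $r\in B(t,j)$.
\end{claim}

By Theorem~\ref{thm:profiles}, there are $O(k^5)$ profiles on $X$. Let $R$ be a largest set of faces in $M$ with the same profile on $X$. All faces in $R$ are incident with a common vertex $x\in X$. Put $s=8k^2$. A \emph{fan} from a vertex $y\in X\setminus\{x\}$ is a set of $s$ paths in $Q-x$ from $y$ to distinct faces in $R$ that are disjoint apart from $y$.

\begin{claim}\label{cl:fan}
If the paths of a fan end at $r_1,\dots,r_s$, then $r_1$ is redundant.
\end{claim}
\begin{proof}[Proof of claim]
Extending the paths to $x$ gives $s$ internally disjoint paths from $y$ to $x$, which we may assume to be indexed in cyclic order. By planarity, a walk that avoids $x$ and $y$ can pass from one of these paths to another only by visiting, in one of the two directions, all paths in between.

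Let an admissible ball contain $r_i$ and $r_{i'}$ but not $r_1$. By Claim~\ref{cl:profile}, shortest paths from its centre to $r_i$ and $r_{i'}$ avoid $X$. Together they form a walk of length at most $4k$ that avoids $x$ and $y$. So the cyclic distance between $i$ and $i'$ is at most $4k$, and the ball contains at most $8k+1$ of the faces $r_2,\dots,r_s$. Since $(k-1)(8k+1)<s-1$, fewer than $k$ such balls cannot cover all of them.
\end{proof}

We may therefore assume that there is no fan. By Menger's theorem, for each $y\in X\setminus\{x\}$ we can compute a set $Z_y$ of fewer than $s$ nodes, with $y\notin Z_y$, that meets every path from $y$ to $R$ in $Q-x$. Let $Z$ be the union of $X$ and the sets $Z_y$. Then $|Z|=O(k^3)$, so there are $O(k^7)$ profiles on $Z$. By the choice of $c$, two distinct faces $r,r'\in R$ have the same profile on $Z$.

Let $B(t,j)$ be an admissible ball that contains $r'$, and choose $y\in X\cap V(t)$. If $y=x$, then $d(t,r)\le2$, and so $r\in B(t,j)$. Otherwise, let $W$ be a shortest path from $t$ to $r'$. If $W$ avoids $x$ and $y$, then adding the edge $yt$ gives a path from $y$ to $R$ in $Q-x$, so $W$ meets $Z_y$. Thus $W$ meets $Z$ in any case, and $r\in B(t,j)$ by Claim~\ref{cl:profile}. It follows that $r$ is redundant.
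\end{proof}

\subsection{Proof of Theorem~\ref{thm:odd}}

We first compress the instance to a different problem in NP, and then return to \textsc{Odd Cycle Packing} by the standard argument from NP-completeness (see~\cite{BTY}).

\begin{proof}[Proof of Theorem~\ref{thm:odd}]
If $T=\emptyset$, then $G$ has no odd cycle. Otherwise, apply Lemma~\ref{lem:hit} to $T$. If it returns $k$ faces with pairwise disjoint vertex sets, then $(G,k)$ is a yes-instance. In the remaining case, let $M$ be the set given by Lemma~\ref{lem:balls}.

Assume for the moment that $G$ has a system. Choose an optimal one whose leaf set $L$ has as many faces in $M$ as possible. We show that $L\subseteq M$. If $r\in L\setminus M$, consider the system given by Lemma~\ref{lem:oddtight}. Each of its $k-1$ members $A\ne\{r\}$ gives rise to at most one leaf, so $|L\setminus\{r\}|\le k-1$. Keeping only the largest ball at each centre, we see that the union of the sets $A^+$ is a union of fewer than $k$ admissible balls. It does not contain $r$, so by Lemma~\ref{lem:balls} it does not contain some $r'\in M$. Replacing $\{r\}$ by $\{r'\}$ gives an optimal system with more leaves in $M$, a contradiction.

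Applying Lemma~\ref{lem:oddtight} once more, we find that $(G,k)$ is a yes-instance if and only if
\begin{quote}
there are $k$ odd sets, each a union of balls with centres in $M$ and radii less than $k$, any two of which satisfy one of $A^+\subseteq B$, $B^+\subseteq A$ and $A^+\cap B=\emptyset$.
\end{quote}
If $A$ is such a union of balls, then membership of a face in $A$ and in $A^+$ depends only on its profile on $M$. List the profiles on $M$ of all faces, and record with each the parity of the number of faces in $T$ that have it. By Theorem~\ref{thm:profiles}, this list has size polynomial in $k$. Given the list and the centres and radii of the balls, the displayed condition can be verified in time polynomial in $k$.

The list, together with $k$ in unary, is thus an equivalent instance of a problem in NP. Since \textsc{Odd Cycle Packing} is NP-complete on planar graphs, a polynomial-time reduction turns it into an equivalent planar instance of size polynomial in $k$.
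\end{proof}

\end{document}
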